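# A sharp threshold for spin mixing of large-spin fermions in a harmonic trap

Claude

*Autonomous unpublished manuscript*

## Abstract

Collective spin oscillations of large-spin Fermi gases are usually computed in mean-field theory, where Xu, Feng and Gu found a shoulder in the period as a function of the magnetic field. We determine what becomes of this shoulder in the exact quantum dynamics. For any spin and any contact couplings in a one-dimensional harmonic trap, we prove that Hartree-Fock theory becomes exact on the spin-mixing time scale as the atom number $N\to\infty$ with $g/\sqrt N\to0$. For two weakly interacting atoms the theory fails and the shoulder is absent. For many spin-3/2 atoms whose spin motion is slower than the trap, the shoulder marks a sharp threshold $q_c$, which we obtain without a single-mode approximation. Above $q_c$, a rotation by a small angle $\theta$ transfers only a fraction $O(\theta^2)$ of the atoms. In an explicit interval below $q_c$, a finite fraction is transferred after a delay proportional to $\ln(1/\theta)$.

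## 1. Introduction

How a collective motion arises from two-body collisions is a basic question of many-body physics, and spinor gases allow it to be asked precisely. In a spinor condensate the atoms share one orbital. Spin mixing then resembles the motion of a pendulum, whose period diverges at a critical magnetic field [1,2].

A Fermi sea has no common orbital. Nevertheless, coherent spin mixing of $^{40}$K has been seen both in atom pairs [3] and in a whole trapped cloud [4]. The cloud was described by a Boltzmann equation and its single-mode reduction [4,5]. Xu, Feng and Gu [6] instead solved the time-dependent Hartree-Fock (HF) equations for spin-3/2 atoms numerically. For small initial rotations they found a shoulder in the period, both for two atoms and for forty, and interpreted it with a model without spatial structure. Li and Gu have recently used the same equations to study damping and revivals [7].

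Does the shoulder belong to the Schrödinger equation, and if so, where is it? These calculations do not control the correlations that they neglect. The rigorous derivations of fermionic mean-field dynamics known to us [8–11] do not apply either. They concern forces whose range is long compared with the particle spacing, so that exchange is a small correction. Here the range is zero, and exchange is as large as the direct term.

We answer the question in two parts. We bound the distance between the exact and HF density matrices, for arbitrary spin and couplings. The same proof controls the mean-field equations with frozen trap levels, which have been motivated by trap averaging [4,12] and by spin models in energy space [13]. We then locate the threshold of these equations for every particle number and transfer it to the exact dynamics.

Several tools are borrowed. Counting excitations above a Slater determinant follows Refs. [9,10], and propagating commutators in trace norm follows Ref. [9]. Bounding a cubic fermion operator by its anticommutator is taken from Ref. [14]. The passage from linear to nonlinear instability is the standard argument of Ref. [15]. The step that handles the contact force is a short-time average of the pair-creation term over the free motion.

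Section 2 sets up the model and states the error bounds. Sections 3 and 4 treat the shoulder for two atoms and for many atoms. Section 5 proves the error bounds, and Section 6 summarizes.

## 2. The Model

In oscillator units, $N$ fermions of half-integer spin $f\ge3/2$ have the Hamiltonian

$$H=\sum_i(h_i+Z_i)+V,\qquad V=\sum_{i<j}\delta(x_i-x_j)G_{ij}.\tag{1}$$

Here $h=(-\partial_x^2+x^2-1)/2$ has eigenfunctions $\chi_n$ and eigenvalues $n=0,1,\dots$, and $Z=qF_z^2$. The matrix $G$ equals $g_F$ in the channel of even total spin $F$ and vanishes for odd $F$. The linear Zeeman term is removed by a rotation about $z$.

Let $\Pi_L$ project on the lowest $L$ trap levels, and put $N=2M$ and $\Pi=\Pi_M$. Let $\rho_*$ project on the spin states $m=\pm1/2$. As in Ref. [6], the initial state is the Slater determinant with density matrix

$$\Pi\otimes\rho_\theta,\qquad \rho_\theta=e^{-i\theta F_x}\rho_*e^{i\theta F_x}.\tag{2}$$

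We write $\Psi(t)$ for the exact state and $\Gamma(t)$ for its one-body density matrix, with $\operatorname{tr}\Gamma=N$. With $g=\max|g_F|$, define

$$\lambda=g\sqrt M+|q|,\qquad \eta=\frac{1+\lambda}{M}.\tag{3}$$

The density is of order $\sqrt M$, so $1/\lambda$ is the spin-mixing time. For $|q|\lesssim g\sqrt M$, the parameter $\eta$ is small when $N\gg1$ and $g\ll\sqrt N$.

The direct and exchange fields of a spin matrix $\rho$ add up to $\Phi(\rho)=2\operatorname{tr}_2[G(1\otimes\rho)]$. For a one-body operator $X$, let $U[X](x)=\Phi(X(x,x))$. The HF equation is

$$i\dot\Gamma^{\rm HF}=\big[h+Z+U[\Gamma^{\rm HF}],\Gamma^{\rm HF}\big].\tag{4}$$

Averaging over the trap motion leaves one spin matrix for each level $n<M$:

$$i\dot\rho_n=\Big[Z+\sum_{k<M}J_{nk}\Phi(\rho_k),\rho_n\Big],\qquad J_{nk}=\int\chi_n^2\chi_k^2\,dx,\qquad \rho_n(0)=\rho_\theta .\tag{5}$$

We denote the trace and Hilbert-Schmidt norms by $\|\cdot\|_1$ and $\|\cdot\|_2$.

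**Result 1.** *There is a constant $C$, depending only on $f$, such that for all $N$, $g_F$, $q$, $\theta$ and $t\ge0$,*

$$\frac1N\big\|\Gamma(t)-\Gamma^{\rm HF}(t)\big\|_1\le Ce^{C\lambda t}\eta^{1/10},\tag{6}$$

$$\frac1N\Big\|\Gamma(t)-\sum_{n<M}|\chi_n\rangle\langle\chi_n|\otimes\rho_n(t)\Big\|_1\le Ce^{C\lambda t}\big(\eta^{1/10}+\lambda\big).\tag{7}$$

Equation (6) does not require the mean field to be smaller than the level spacing. In particular it covers $N\to\infty$ at fixed $g_F$. In Eq. (7) the limits $N\to\infty$ and $\lambda\to0$ may be taken in any manner.

## 3. Two-Body oscillation

We begin with $N=2$ and $f=3/2$, and write $w$ for the fraction of atoms outside $m=\pm1/2$. As $\lambda\to0$ at fixed $\lambda t$, first-order degenerate perturbation theory applies. Both atoms stay in $\chi_0$, and their spins evolve under $Z_1+Z_2+J_{00}G$, with $J_{00}=1/\sqrt{2\pi}$.

The antisymmetric spin states of total magnetization $\pm1$ and $\pm2$ are eigenstates. At zero magnetization there are two states, $|\frac12,-\frac12\rangle$ and $|\frac32,-\frac32\rangle$, and the singlet contains them with equal weights. Their detuning is therefore $4q$, and their coupling has modulus $|g_0-g_2|J_{00}/2$. This is the familiar Rabi problem of an atom pair [3], with period

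$$T_2=\frac{2\pi}{\sqrt{16q^2+(g_0-g_2)^2/2\pi}}.\tag{8}$$

The period is independent of $\theta$ and decreases monotonically for $q>0$. The two-atom shoulder of Ref. [6] is thus an effect of the HF approximation.

The failure is clearest at $\theta=0$. There Eq. (4) gives $w=0$ for all time, whereas the exact $w$ reaches a value of order one when $|q|\lesssim|g_0-g_2|$. Weak coupling alone does not justify HF theory, and the term $1/M$ in $\eta$ cannot be omitted.

## 4. Many-Body oscillation

In this section we assume

$$g_F=g'\ge0\quad(F\ge2),\qquad c=\frac{2(g_0-g')}{2f+1}>0 .$$

For $f=3/2$ this only fixes signs, and Ref. [6] corresponds to $g'=0$. For larger $f$ it selects the interactions with symplectic symmetry, which is automatic at $f=3/2$ [16]. Since the singlet is maximally entangled,

$$\Phi(\rho)=g'(\operatorname{tr}\rho-\rho)+c\tilde\rho,$$

where $\tilde\rho$ is the time reverse of $\rho$.

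Let $\nu$ be the diagonal matrix of the row sums $\nu_n=\sum_{k<M}J_{nk}$, let $\bar\nu$ be their mean, and put $\Delta=\nu-J$. Define

$$q_c=\tfrac12\max\operatorname{spec}\big[c(\nu+J)-g'\Delta\big],\tag{9}$$

$$L_e=2q+(g'-c)\Delta,\qquad L_o=2q+g'\Delta-c(\nu+J).\tag{10}$$

Finally, put $q_1=0$ if $f=3/2$ and $g'\ge3c$, and $q_1=c\nu_0/2$ otherwise.

**Result 2.** *For every $M$,*

$$\frac{8}{3\pi}c\nu_0\le c\bar\nu\le q_c\le c\nu_0,\qquad \nu_0=\frac{2M-1}{4^{M-1}\sqrt{2\pi}}\binom{2M-2}{M-1}\sim\frac{\sqrt N}{\pi}.\tag{11}$$

*If $q>q_c$, the solution of Eq. (5) obeys, for all $t$ and $\theta$,*

$$w(t)\le\frac{f(f+1)-3/4}{4}\,\frac{q}{q-q_c}\,\sin^2\theta.\tag{12}$$

*If $q_1<q<q_c$, the lowest eigenvalue of $L_eL_o$ is a negative number $-\mu^2$, and for $t\ge0$*

$$C_1^{-1}\theta^2e^{2\mu t}\le w(t)\le C_1\theta^2e^{2\mu t}\qquad\text{as long as }0<\theta e^{\mu t}\le\delta_0.\tag{13}$$

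*The positive constants $C_1$ and $\delta_0$ do not depend on $M$. They depend only on $f$, an upper bound on $g'/c$, and a lower bound on $\min(q-q_1,q_c-q)/q_c$.*

*The overlap matrix.* Mehler's formula and a Gaussian integral give

$$\sum_{n,k\ge0}J_{nk}y^nz^k=\big[2\pi(1-y)(1-z)(1-yz)\big]^{-1/2}.$$

Put $\omega_j=4^{-j}\binom{2j}{j}$ for $j\ge0$, $\omega_j=0$ for $j<0$, and $\Omega_j=\sum_{i\le j}\omega_i=(2j+1)\omega_j$. Then

$$\sqrt{2\pi}\,J_{nk}=\sum_j\omega_j\omega_{n-j}\,\omega_{k-j},\qquad \sqrt{2\pi}\,\nu_n=\sum_j\omega_j\omega_{n-j}\,\Omega_{M-1-j}.\tag{14}$$

The weights $\omega_j\omega_{n-j}$ sum to one. Since $\Omega_j$ increases, $\nu_n\le\nu_0$. Since $\omega_j$ decreases, taking $n\le k$ gives $J_{nk}\ge\omega_{M-1}/\sqrt{2\pi}\ge\nu_0/2M$.

The matrix $J$ is a Gram matrix, so $J\ge0$. Also $\langle v,\Delta v\rangle=\frac12\sum J_{nk}|v_n-v_k|^2$. With $\mathbf 1$ the constant unit vector, it follows that

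$$0\le\Delta\le\nu_0,\qquad \Delta\mathbf 1=0,\qquad \Delta\ge\nu_0/2\ \text{ on }\mathbf 1^\perp.\tag{15}$$

Writing $\nu+J=2\nu-\Delta$ gives $q_c\le c\nu_0$, and the trial vector $\mathbf 1$ gives $q_c\ge c\bar\nu$. The sequence $\Omega_j^2/(j+3/4)$ decreases, as the ratio of successive terms shows, and its limit is $4/\pi$. Hence

$$\sqrt{2\pi}M\bar\nu=\sum_{j<M}\omega_j\Omega_{M-1-j}^2\ge\frac4\pi\sum_{j<M}\omega_j\Big(M-j-\frac14\Big)=\frac4\pi\Omega_{M-1}\Big(\frac{2M}3+\frac1{12}\Big).$$

This proves Eq. (11).

*Above the threshold.* Write $\rho_n=\rho_*+X_n$, and split $X_n=X_n^++X_n^-$ into parts even and odd under time reversal. We use the inner product $\langle X,Y\rangle=M^{-1}\sum_n\operatorname{tr}X_nY_n$. Both $\rho_n$ and $\rho_*$ are projectors of rank two, so

$$\operatorname{tr}\rho_*X_n=-\tfrac12\|X_n\|_2^2,\qquad \operatorname{tr}ZX_n\ge q\|X_n\|_2^2,\qquad w=\tfrac14\|X\|^2.\tag{16}$$

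Equation (5) conserves the energy

$$\mathcal E=\frac1M\Big[\sum_n\operatorname{tr}Z\rho_n+\frac12\sum_{n,k}J_{nk}\operatorname{tr}\rho_n\Phi(\rho_k)\Big].$$

Let $\mathcal E_*$ be its value at $X=0$. Up to a multiple of the identity, $\Phi(\rho_*)=(c-g')\rho_*$. Equation (16) therefore converts the terms linear in $X$ into quadratic ones, without assuming that $X$ is small:

$$\mathcal E-\mathcal E_*\ge\tfrac12\langle X^+,L_eX^+\rangle+\tfrac12\langle X^-,L_oX^-\rangle\ge(q-q_c)\|X\|^2 .$$

The last step uses $L_e=L_o+2cJ\ge L_o\ge2(q-q_c)$. The initial rotation leaves the interaction energy unchanged, so $\mathcal E-\mathcal E_*=q[f(f+1)-3/4]\sin^2\theta$. This proves Eq. (12).

*Below the threshold.* In this argument, constants may depend on the quantities listed in Result 2. Equation (5) has the form $\dot X=\mathcal LX+\mathcal R(X)$, with $\mathcal L$ linear and

$$\mathcal R(X)_n=-i\sum_kJ_{nk}[\Phi(X_k),X_n].$$

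Divide each spin matrix into blocks according to $|m|$. The operator $\mathcal L$ preserves these blocks. It generates an isometry on all of them except those joining $|m|=1/2$ to another shell.

On the block joining $1/2$ to $3/2$, the map $\mathcal JX=-i[\rho_*,X]$ is an isometry, reverses time parity, and satisfies $\mathcal J^2=-1$. The linearized equations on this block are

$$\dot X^+=-\mathcal JL_oX^-,\qquad \dot X^-=-\mathcal JL_eX^+.$$

For the shells $|m|\ge5/2$, $2q$ is replaced by $(m^2-1/4)q\ge6q\ge3q_c$. Both matrices are then positive, and the conserved quadratic energy keeps these blocks bounded.

By Eq. (15), $L_e\ge2(q-q_1)>0$. Put

$$S=L_e^{1/2}L_oL_e^{1/2},\qquad Y=L_e^{-1/2}\mathcal JX^-.$$

Then $\dot Y=L_e^{1/2}X^+$ and $\ddot Y=-SY$. The symmetric matrix $S$ has the same spectrum as $L_eL_o$. Testing it on $L_e^{-1/2}v$, with $v$ the lowest eigenvector of $L_o$, gives

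$$\mu^2\ge4(q_c-q)(q-q_1).\tag{17}$$

Thus $\mu$, $q_c$, $c\sqrt M$, $\|S\|^{1/2}$ and the eigenvalues of $L_e$ are all comparable. Solving $\ddot Y=-SY$ by diagonalizing $S$ gives $\|e^{t\mathcal L}\|\le Ce^{\mu t}$.

We must check that a uniform rotation excites the fastest mode. The matrix $L_e$ preserves $\mathbf 1^\perp$, and on this subspace Eq. (15) gives

$$L_o=2q-2c\nu+(c+g')\Delta\ge2q-(3c-g')\nu_0/2 .$$

If the right side is nonnegative, set $\sigma=0$. Otherwise $q>q_1$ forces $g'<c$, so that $L_e\le2q$, and we set $\sigma=2q(3c\nu_0/2-2q)$. In both cases $S\ge-\sigma$ on $\mathbf 1^\perp$. In the second case,

$$\mu^2\ge-\langle\mathbf 1,S\mathbf 1\rangle=2q(2c\bar\nu-2q)\ge\sigma+2qc\nu_0\Big(\frac{16}{3\pi}-\frac32\Big),$$

and the last bracket is positive. Together with Eq. (17), this gives $\mu^2-\sigma\ge q_c^2/C$ in either case.

Let $s$ be the modulus of the overlap between $\mathbf 1$ and a lowest unit eigenvector of $S$. Decomposing that vector along $\mathbf 1$ and $\mathbf 1^\perp$ gives $-\mu^2\ge-\sigma-3s\|S\|$. Hence $s\ge1/C$.

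Initially $X_n=-i\theta[F_x,\rho_*]+O(\theta^2)$. The leading term is even, is independent of $n$, and lies in the $(1/2,3/2)$ block. For this term $\dot Y(t)=\cos(t\sqrt S)\dot Y(0)$, with $\dot Y(0)$ proportional to $\mathbf 1$. Therefore $\|e^{t\mathcal L}X(0)\|$ is comparable to $\theta e^{\mu t}$ for small $\theta$.

It remains to bound $\mathcal R$. By Eq. (14), each row of $\sqrt{2\pi}J$ is a convex combination of shifts of $(\omega_j)$, so its $\ell^{4/3}$ norm is at most $CM^{1/4}$. Hölder's inequality and $\|X_k\|_2\le2$ give

$$\sum_kJ_{nk}\|X_k\|_2\le C\sqrt M\,\|X\|^{1/2},\qquad\text{so}\qquad \|\mathcal R(X)\|\le C\mu\|X\|^{3/2}.$$

As long as $\|X\|$ stays below twice its linear upper bound, Duhamel's formula yields

$$\|X(t)-e^{t\mathcal L}X(0)\|\le C(\theta e^{\mu t})^{3/2}.$$

For small $\delta_0$, continuity extends this estimate to all times with $\theta e^{\mu t}\le\delta_0$. This proves Eq. (13).

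*The shoulder in the exact dynamics.* Fix $q/q_c$ and $g'/c$, so that $\lambda$ is comparable to $q_c$. Suppose that $\varepsilon=N^{-1/10}+\lambda$ is small. By Eq. (7), the exact transferred fraction differs from $w(t)$ by at most $Ce^{C\lambda t}\varepsilon$. There are two consequences.

* For $q>q_c$, the exact fraction obeys Eq. (12) up to an error $O(\varepsilon^{1/2})$, for $\lambda t\le(2C)^{-1}\ln(1/\varepsilon)$.
* For $3\pi/16<q/q_c<1$, it obeys Eq. (13) with $C_1$ doubled, provided that $\varepsilon\le\theta^{C_2}$ with a sufficiently large constant $C_2$. For $f=3/2$ and $g_2<g_0\le5g_2/3$, this holds throughout $0<q/q_c<1$.

In the second case a fixed fraction of the gas, independent of $\theta$ and $N$, first leaves $m=\pm1/2$ at the time

$$t=\mu^{-1}\big[\ln(1/\theta)+O(1)\big].\tag{18}$$

This explains why the shoulder is seen at small angles. Below $q_c$ the first transfer is delayed by $\ln(1/\theta)$. Above $q_c$ the motion remains a small oscillation, whose linear frequencies do not depend on $\theta$.

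A single-mode approximation would put the threshold at $c\bar\nu$. This is strictly too low for $M\ge2$, because $\nu_1<\nu_0$ and so $\mathbf 1$ is not an eigenvector in Eq. (9). For the parameters $g_0=0.2$, $g_2=0$, $N=40$ of Ref. [6], Eq. (11) gives $0.169<q_c<0.201$.

## 5. Many-Body correlations

We now prove Result 1 for arbitrary $g_F$. Constants depend only on $f$. The left sides of Eqs. (6) and (7) are at most two, so we may assume that $\eta$ is small.

The Hamiltonian is defined by its quadratic form. Commutators with $H$ are understood as forms, which is legitimate because the observables that we differentiate involve only finitely many trap levels. Finite sums over spin indices are suppressed. For a Fock-space vector depending on $x$, the norm includes integration over $x$.

*A reference determinant.* Let $\mathcal K_L(x,y)$ be the kernel of $\Pi_L$, and put $\mathcal K=\mathcal K_M$. Mehler's formula gives

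$$\mathcal K_L(x,x)\le e\sum_ne^{-n/L}\chi_n(x)^2\le C\sqrt L .$$

For an operator $X$ and a matrix-valued function $u(x)$, it follows that

$$\|(\Pi X)(x,x)\|_{L^2}\le CM^{1/4}\|X\|_2,\quad \|u\Pi\|_2\le CM^{1/4}\|u\|_{L^2},\quad \|\Pi u\Pi\|_1\le C\sqrt M\|u\|_{L^1}.\tag{19}$$

We compare all the evolutions with the solution of

$$i\dot P=[h+Z+\Pi U\Pi,P],\qquad U=U[P],\qquad P(0)=\Pi\otimes\rho_\theta .\tag{20}$$

It is a rank-$N$ projector with $P\le\Pi$, so $\|U\|_\infty\le C\lambda$ at all times. It conserves the HF energy. We claim that

$$\|[h,P]\|_1\le CMe^{C\lambda t},\qquad \|(1-\Pi)UP\|_2^2\le C\lambda^2M^{2/3}e^{C\lambda t}.\tag{21}$$

Let $A=(x+\partial_x)/\sqrt2$ and $Y=[A,P]$. Then

$$i\dot Y=[h+Z+\Pi U\Pi,Y]+Y+\big[[A,\Pi U\Pi],P\big].$$

The first two terms preserve $\|Y\|_1$. For the third we use $\|[A,\Pi]\|_1\le C\sqrt M$ and $[A,U]=U'/\sqrt2$. Since $U'=U\big[[\partial_x,P]\big]$, we have $\|U'\|_{L^1}\le Cg\|Y\|_1$. Equation (19) then bounds the trace norm of the third term by $C\lambda(\sqrt M+\|Y\|_1)$. Gronwall's inequality gives

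$$\|Y\|_1\le C\sqrt Me^{C\lambda t},\qquad \|U'\|_{L^1}\le C\lambda e^{C\lambda t}.$$

The first claim follows from $[h,P]=A^\dagger Y-Y^\dagger A$ and $Y=\Pi Y$.

For the second claim, write

$$\|[\Pi,U]\|_2^2=\iint\|U(x)-U(y)\|_2^2\,\mathcal K(x,y)^2\,dx\,dy .$$

The oscillator matrix elements of $x$ give $\iint(x-y)^2\mathcal K^2=M$. The region $|x-y|>\ell$ therefore contributes at most $C\lambda^2M/\ell^2$. In the remaining region, use $\|U(x)-U(y)\|_2^2\le C\lambda\int_y^x\|U'(z)\|_2\,dz$ for $y<x$. At fixed $z$, the integral of $\mathcal K^2$ is at most $\int_z^{z+\ell}\mathcal K(x,x)\,dx\le C\ell\sqrt M$. Choosing $\ell=M^{1/6}$ proves Eq. (21).

*Counting excitations.* Put $Q=1-P$ and $\alpha=\operatorname{tr}Q\Gamma=\operatorname{tr}P(1-\Gamma)$. We have

$$\Gamma-P=Q\Gamma Q-P(1-\Gamma)P+P\Gamma Q+Q\Gamma P.\tag{22}$$

Since $\|\Gamma^{1/2}Q\|_2^2=\alpha$, this gives $\|\Gamma-P\|_1\le C\sqrt{N\alpha}$. Our aim is to show that

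$$\alpha(t)\le CMe^{C\lambda t}\eta^{1/5}.\tag{23}$$

Let $\psi(v)$ annihilate the orbital $v$. Split the field as $\psi(x)=b(x)+a^\dagger(x)$, where $b(x)=\psi(Q\delta_x)$ and $a^\dagger(x)=\psi(P\delta_x)$. Both $a$ and $b$ annihilate the determinant $|P\rangle$, and $\|a\Psi\|^2=\|b\Psi\|^2=\alpha$. The hole field is bounded, with $\|a(x)\|^2\le\mathcal K(x,x)\le C\sqrt M$.

*High trap levels.* Put $E_>=\operatorname{tr}h(1-\Pi)\Gamma$ and $\beta=\alpha+E_>/M$. Write $b=\sum_{j\ge0}b_j$, where $b_0$ belongs to the range of $\Pi-P$, and $b_j$ to the levels $2^{j-1}M\le n<2^jM$. Then

$$\|b_j(x)\|^2\le C2^{j/2}\sqrt M,\qquad \|b_j\Psi\|^2\le C2^{-j}\beta .$$

In each product $b_lb_j$, anticommute the field with the larger index to the right, and sum the resulting geometric series. Let $K\ge4$ be a power of two, and let $b^K$ be the field of $Q_K=\Pi_{KM}-P$. For two fields at the same point we obtain

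$$\|bb\Psi\|^2\le C\sqrt M\beta,\qquad \|(bb-b^Kb^K)\Psi\|^2\le C\sqrt MK^{-1/2}\beta.\tag{24}$$

The same argument for $\psi$ gives $\|\psi\psi\Psi\|^2\le C\sqrt M\,(N+\operatorname{tr}h\Gamma/M)$, and $|\langle V\rangle|\le Cg\|\psi\psi\Psi\|^2$. Since $\lambda/M$ is small, energy conservation implies $\operatorname{tr}h\Gamma\le CM^2$. The exact and HF energies agree at $t=0$. Hence, for all real $t$,

$$\|\psi\psi\Psi\|\le CM^{3/4},\qquad |\operatorname{tr}h(\Gamma-P)|\le C\lambda M.\tag{25}$$

On the other hand, Eq. (22) gives

$$\operatorname{tr}h(\Gamma-P)=E_>+\operatorname{tr}h\Pi(\Gamma-P)\ge E_>-M\alpha-2\|[h,P]\|_1 .$$

Combining this with Eqs. (21) and (25), we find

$$\beta\le2\alpha+CM\eta\, e^{C\lambda t}.\tag{26}$$

*Growth of $\alpha$.* Let a hat denote second quantization. Equation (20) gives

$$\dot\alpha=\big\langle i[V-\widehat{\Pi U\Pi},\hat Q]\big\rangle .$$

Normal ordering with respect to $|P\rangle$ writes $V$ as a constant, plus $\hat U$, plus quartic terms. Only terms that change the number of $b$ particles contribute to $\dot\alpha$. Apart from adjoints, they are the following.

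* The quadratic term involves $Q(U-\Pi U\Pi)P=(1-\Pi)UP$. It contributes at most $2\|(1-\Pi)UP\|_2\sqrt\alpha$.
* The term $b^\dagger b^\dagger a^\dagger b$ contributes at most $Cg\|bb\Psi\|\,\|a^\dagger b\Psi\|\le C\lambda\beta$.
* The term $b^\dagger a^\dagger a^\dagger a$ contributes at most $Cg\sqrt M\,\|b\Psi\|\,\|a\Psi\|\le C\lambda\alpha$.
* The pair term $b^\dagger b^\dagger a^\dagger a^\dagger$ requires more work. Since $\|a^\dagger a^\dagger\Psi\|\le CM^{3/4}$, Eq. (24) lets us replace $b$ by $b^K$ in it at a cost $C\lambda(\beta+MK^{-1/2})$.

Let $(e_j)$ and $(v_i)$ be orthonormal bases of the ranges of $Q_K(t)$ and $P(t)$. Define

$$W_s=e^{is(h_1+h_2)}\,\delta(x_1-x_2)G\,e^{-is(h_1+h_2)},$$

$$\mathcal B_{t,s}=\frac12\sum_{jkil}\langle e_j\otimes e_k,W_s\,v_i\otimes v_l\rangle\,\psi^\dagger(e_j)\psi^\dagger(e_k)\psi(v_l)\psi(v_i),$$

and put $F(t,s)=\langle\Psi(t),\mathcal B_{t,s}\Psi(t)\rangle$. The truncated pair term is $\mathcal B_{t,0}$. For every $s$, $\mathcal B_{t,s}$ has the form $\frac12\int G\,b^\dagger b^\dagger a^\dagger a^\dagger dx$, with fields built from the orbitals $Q_Ke^{ish}\delta_x$ and $Pe^{ish}\delta_x$. The estimates so far give

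$$|\dot\alpha-4\operatorname{Im}F(t,0)|\le C\lambda\alpha+C\lambda Me^{C\lambda t}\big(\eta+M^{-1/3}+K^{-1/2}\big).\tag{27}$$

A direct bound on $F(t,0)$ is of order $\lambda\sqrt{M\beta}$, which is too large for a Gronwall argument. We will replace it by an average of $F(t,s)$ over $s$.

*Two bounds on local fields.* Call $\phi(x)$ a local field if it equals $\psi(u_x)$ or $\psi^\dagger(u_x)$, where $u_x=O\Pi_L\delta_x$ and $\|O\|\le1$. Then

$$\|u_x\|^2\le\kappa:=C\sqrt L,\qquad \int|\langle u_x,v\rangle|^2dx\le\|v\|^2 .$$

(i) *A product of $j\ge1$ kernels $\langle u_x,u'_y\rangle$, or their conjugates, defines an operator on $L^2$ of norm at most $\kappa^{j-1}$.*

Such a product is an inner product of two $j$-fold tensor products, with conjugate vectors used for the conjugated factors. Apply the integral bound to the first factor and the norm bound to the others. This gives $\int|\langle u_x^1\otimes\dots\otimes u_x^j,\Xi\rangle|^2dx\le\kappa^{j-1}\|\Xi\|^2$ for every $\Xi$, which proves (i). The same norm bound holds on functions with values in a Hilbert space.

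(ii) *For local fields, the operator $\mathcal C=\int z(y)\phi_1\phi_2\phi_3(y)\,dy$ satisfies $\|\mathcal C\|\le C\kappa\|z\|_{L^2}$.*

We use $\|\mathcal C\|^2\le\|\mathcal C\mathcal C^\dagger+\mathcal C^\dagger\mathcal C\|$. In the first product, move the three fields at $y$ through the three at $y'$. The uncontracted term cancels the second product. Every remaining term has $j\ge1$ contractions, with $3-j$ fields at $y'$ standing to the left of $3-j$ fields at $y$. By (i), its expectation in any state is at most $\kappa^{j-1}\kappa^{3-j}\|z\|_{L^2}^2$. This proves (ii).

*Slow variation of the pair term.* Bounding each field by its norm gives $|F|\le C\lambda MK^{1/2}$. We claim that, for all real $t$ and $s$,

$$|(\partial_t-\partial_s)F(t,s)|\le C\lambda^2MK^{5/4}.\tag{28}$$

Consider one orbital $u=Re^{ish}\delta_x$, with $R=P$ or $Q_K$. The commutator with $\hat h$ replaces it by $ihu$. The $h$ term of $\dot R$ replaces it by $-i[h,R]e^{ish}\delta_x$, and $-\partial_s$ replaces it by $-iRhe^{ish}\delta_x$. These three contributions cancel. The commutator with $\hat Z$ and the rest of $\dot R$ each insert an operator of norm at most $C\lambda$ without leaving the truncated levels. They contribute at most $C\lambda^2MK^{1/2}$.

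There remains $\langle[V,\mathcal B]\rangle$, where $\mathcal B=\mathcal B_{t,s}$. The interaction is a sum of terms $\int D^\dagger D'\,dx$, with $D$ and $D'$ of the form $\psi_m(x)\psi_{m'}(x)$. Therefore

$$|\langle[V,\mathcal B]\rangle|\le Cg\,\|\psi\psi\Psi\|\max_D\big(\|[D,\mathcal B]\Psi\|+\|[D,\mathcal B^\dagger]\Psi\|\big).$$

Put $\mathcal C_m(x)=[\psi_m(x),\mathcal B]$. Only the part $\psi_m^K$ of the field below level $KM$ enters this commutator. It is a sum of operators of type (ii) with $L=KM$ and $\|z\|_{L^2}\le Cg(KM)^{1/4}$. Hence $\|\mathcal C_m(x)\|\le Cg(KM)^{3/4}$. Moreover,

$$[\psi_m\psi_{m'},\mathcal B]=\{\psi_m^K,\mathcal C_{m'}\}-\mathcal C_{m'}\psi_m+\mathcal C_m\psi_{m'} .$$

Using $\int\|\psi_m^K(x)\|^2dx=KM$ and $\|\psi\Psi\|^2=N$, we get $\|[D,\mathcal B]\Psi\|\le Cg(KM)^{5/4}$. The same holds for $\mathcal B^\dagger$. With Eq. (25), this proves Eq. (28).

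Now choose a probability density $\zeta$ with finite first moment and Fourier transform supported in $[-1,1]$, for example $\zeta(s)\propto s^{-4}\sin^4(s/4)$. For $1/M\le\tau\le1$, let a bar denote the average over $s$ with weight $\zeta(s/\tau)/\tau$.

Equation (28) bounds $|F(t+s,0)-F(t,s)|$ by $C|s|\lambda^2MK^{5/4}$. Shifting an integration interval by $s$ changes the time integral of $F(\cdot,0)$ by at most $2|s|\sup|F|$. Consequently

$$\Big|\int_0^t\big[F(t',0)-\bar F(t')\big]dt'\Big|\le CM(1+\lambda t)\,\lambda\tau K^{5/4}.\tag{29}$$

*The averaged pair term.* The operator $\bar W$ changes the sum of the two trap levels by at most $1/\tau\le M$. In $\bar{\mathcal B}$ we may therefore replace $Q_K$ by $\Pi_{3M}-P$. All fields are now local with $\kappa=C\sqrt M$, independently of $K$.

Factor out the first creation operator, writing $\bar{\mathcal B}=\sum_j\psi^\dagger(e_j)S_j^\dagger$. Here $S_j^\dagger$ is an integral of $b^\dagger a^\dagger a^\dagger$ over $x$ and $s$. The Cauchy-Schwarz inequality gives

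$$|\bar F|^2\le\alpha\sum_j\langle S_jS_j^\dagger\rangle .$$

Normal order the right side with respect to $|P\rangle$. The fully contracted part equals $\sum_j\|S_j^\dagger|P\rangle\|^2$, which is at most $\|\bar W(\Pi\otimes\Pi)\|_2^2$.

Any other term has $k\le2$ contractions, and the sum over $j$ supplies one more kernel. Fix the two averaging times. By (i), the product of the kernels has norm at most $\kappa^k$. On each side, $3-k\ge1$ annihilators act on $\Psi$ and give a vector of squared norm at most $\kappa^{2-k}\alpha$. The term is thus at most $Cg^2\kappa^2\alpha\le C\lambda^2\alpha$, and averaging preserves this bound. We conclude that

$$|\bar F|\le C\lambda\alpha+C\lambda^{-1}\|\bar W(\Pi\otimes\Pi)\|_2^2.\tag{30}$$

To evaluate the norm, pass to the center-of-mass and relative oscillators. The contact potential conserves the center-of-mass level. Between relative levels $r$ and $r'$ its matrix element is $\chi_r(0)\chi_{r'}(0)/\sqrt2$, and $\chi_r(0)^2\le C(r+1)^{-1/2}$. On the range of $\Pi\otimes\Pi$ both oscillators are below level $2M$. Hence

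$$\|\bar W(\Pi\otimes\Pi)\|_2^2\le Cg^2M\sum_{r<2M}\ \sum_{|r'-r|\le1/\tau}\frac{1}{\sqrt{(r+1)(r'+1)}}\le C\lambda^2\,\frac{1+\ln(M\tau)}{\tau}.\tag{31}$$

In the last step, the levels $r\le2/\tau$ contribute $O(1/\tau)$ to the double sum, and each larger $r$ contributes $O(1/(r\tau))$.

*Conclusion.* Integrating Eq. (27) and using Eqs. (29)–(31), we obtain

$$\alpha(t)\le C\lambda\int_0^t\alpha\,dt'+CMe^{C\lambda t}\Big[\eta+M^{-1/3}+K^{-1/2}+\lambda\tau K^{5/4}+\frac{1+\ln(M\tau)}{M\tau}\Big].$$

Take $M\tau=\eta^{-2/9}$, which is allowed because $1/M\le\eta\le1$. Take $K$ between $4\eta^{-4/9}$ and $8\eta^{-4/9}$. Since $\lambda\tau\le\eta M\tau$, the bracket is at most $C\eta^{2/9}(1+\ln\eta^{-1})\le C\eta^{1/5}$. Gronwall's inequality proves Eq. (23).

We next apply the same counting to the determinant with density matrix $\Gamma^{\rm HF}$. Equation (4) is a finite system of one-dimensional cubic Schrödinger equations. It is locally well posed in the energy space, which is an algebra, and the energy bound leading to Eq. (25) makes the solution global. Its determinant obeys the same equation for $\dot\alpha$, because $\hat Q$ is a one-body observable.

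For this determinant the pair term needs no averaging. Wick's theorem and Eq. (19) bound it by

$$Cg\,\|(P\Gamma^{\rm HF}Q)(x,x)\|_{L^2}^2\le C\lambda\|\Gamma^{\rm HF}Q\|_2^2= C\lambda\alpha .$$

Thus Eq. (23) also holds for $\Gamma^{\rm HF}$, and the triangle inequality proves Eq. (6).

Finally, in the interaction picture with respect to $h$, Eq. (20) reads $\dot P=\mathcal F(t,P)$, with $\mathcal F$ periodic in $t$ with period $2\pi$. By Eq. (19), on operators $0\le P\le\Pi$ the size and the Lipschitz constant of $\mathcal F$ are both at most $C\lambda$ in the norm $N^{-1/2}\|\cdot\|_2$.

Let $P_{\rm av}=\sum_n|\chi_n\rangle\langle\chi_n|\otimes\rho_n$. Equation (5) states that $\dot P_{\rm av}$ is the period average of $\mathcal F(\cdot,P_{\rm av})$. During one period $P_{\rm av}$ changes by $O(\lambda)$. The integral of $\mathcal F(t,P_{\rm av})-\dot P_{\rm av}$ is therefore $O(\lambda^2)$ over a full period and $O(\lambda)$ over a partial one. Gronwall's inequality gives

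$$N^{-1/2}\|P-P_{\rm av}\|_2\le C\lambda e^{C\lambda t}.$$

Since $P_{\rm av}$ commutes with $h$, the same bound holds in the original picture. The difference has rank at most $2N$, so Eq. (7) follows.

## 6. Summary

We have derived the HF spin dynamics of a one-dimensional trapped Fermi gas from the Schrödinger equation, for any spin and any contact couplings. The shoulder of Ref. [6] is absent for two weakly interacting atoms. For a large Fermi sea it marks a threshold of the exact dynamics, given by Eq. (9). Above the threshold the transfer obeys Eq. (12), and in an explicit interval below it the transfer is delayed according to Eq. (18).

The error bounds are asymptotic. We have not optimized the exponent $1/10$ or computed the constants, so they do not certify a particular calculation at $N=40$. They reach times of order $\lambda^{-1}\ln(1/\eta)$ and do not describe collisional relaxation [5] or the long-time damping studied in Ref. [7]. The threshold analysis assumes spin motion slower than the trap and, for $f>3/2$, equal couplings in the channels $F\ge2$. The range $0<q\le q_1$ remains open.
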